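\documentclass[12pt,british]{article}

\usepackage{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\rp}{\mathbb{R}P^2}
\newcommand{\St}{\mathbb{S}^2}
\newcommand{\Hy}{\mathbb{H}^2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title{A solution of the splitting problem for the mixed braid groups of the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For every $n\geq 3$ and every subgroup $H$ of $S_n$, we determine the integers $m_1,\ldots,m_k$ for which blocks of $m_1,\ldots,m_k$ unordered points can be added continuously to a configuration of $n$ points of $\rp$ that is ordered up to $H$. In particular, the homomorphism $B_{n,m}(\rp)\to B_n(\rp)$ has a section exactly when $2n(n-1)$ divides $m$, and it has a section over $P_n(\rp)$ exactly when $m$ is even. This contains the non-splitting theorem of Gon\c{c}alves and Guaschi, and completes the results of Makri. The main step is to show that for $n\geq 4$, a section of $P_{n+1}(\rp)\to P_n(\rp)$ over a subgroup of finite index must double one of the strings. The argument also applies to the sphere, where it settles the case of five points left open by Chen and Salter.
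\end{abstract}

\section{Introduction}\label{sec:intro}

Braid groups of surfaces are defined by means of configuration spaces. Let $M$ be a connected surface, and let $F_n(M)$ be the space of $n$-tuples of pairwise distinct points of $M$. For a subgroup $H$ of the symmetric group $S_n$, put
\[
D_H(M)=F_n(M)/H \quad\text{and}\quad B_H(M)=\pi_1(D_H(M)).
\]
The choices $H=1$ and $H=S_n$ give the \emph{pure braid group} $P_n(M)$ and the \emph{braid group} $B_n(M)$, and $H=S_{n_1}\times\cdots\times S_{n_r}$ gives the \emph{mixed braid group} $B_{n_1,\ldots,n_r}(M)$. If $\mm=(m_1,\ldots,m_k)$ is a sequence of positive integers with sum $m$, we write $D_{H,\mm}(M)$ and $B_{H,\mm}(M)$ for the space and the group attached to the subgroup $H\times S_{m_1}\times\cdots\times S_{m_k}$ of $S_{n+m}$.

Suppose that $M$ is closed and $n\geq 3$. Deleting the last $m$ points defines a fibration $p\colon D_{H,\mm}(M)\to D_H(M)$~\cite{FaN}, and hence the \emph{generalised Fadell-Neuwirth short exact sequence}:
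\begin{equation}\label{eq:mbs}
1\longrightarrow B_{\mm}(M\setminus\{x_1,\ldots,x_n\})\longrightarrow B_{H,\mm}(M)\stackrel{p_\ast}{\longrightarrow}B_H(M)\longrightarrow 1. \tag{\textbf{MBS}}
\end{equation}
The splitting problem asks when $p_\ast$ has a section, or when $p$ has a cross-section.

For pure braid groups the problem goes back to the 1960s, and its solution for all closed surfaces was completed by Gon\c{c}alves and Guaschi~\cite{GG4}. Less is known when the points are unordered. Take $H=S_n$ and $k=1$. For the torus and the Klein bottle, \eqref{eq:mbs} splits exactly when $n$ divides $m$~\cite{GGP}. For the sphere, necessary congruences were found in~\cite{GG2}. Chen and Salter~\cite{CS1} then constructed sections whenever $n(n-1)(n-2)$ divides $m$, and proved that this condition is necessary if $n\geq 6$. They showed that it is not necessary if $n=4$, and left the case $n=5$ open.

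Our subject is the projective plane. Van Buskirk~\cite{vB} found a section of $P_3(\rp)\to P_2(\rp)$, and Makri~\cite{Ma} showed that $B_{n,m}(\rp)\to B_n(\rp)$ always has a section if $n=2$, and never has one if $n=1$. For larger $n$, the strongest results that we know of are the following.

\begin{thm}[\cite{GG3,Ma}]\label{th:known}
Let $n\geq 3$ and $m\geq 1$.
\begin{enumerate}[(a)]
\item \textup{(Gon\c{c}alves and Guaschi)} The homomorphism $P_{n+m}(\rp)\to P_n(\rp)$ has no section.
\item \textup{(Makri)} If $B_{n,m}(\rp)\to B_n(\rp)$ has a section, then $m$ is congruent to $0$ or $(n-1)^2$ modulo $n(n-1)$. It has one if $m=2n(n-1)$, or if $m$ is a multiple of $n(2n-1)(2n-2)$.
\end{enumerate}
\end{thm}

For each $n$, part~(b) leaves infinitely many values of $m$ undecided. We shall solve the problem for all $H$ and $\mm$. Let $H\cdot(i,j)$ denote the orbit of the ordered pair $(i,j)$ under $H$, and set
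\[
\mu_i=2\gcd_{j\neq i}\,\lvert H\cdot(i,j)\rvert \quad\text{and}\quad
\Sigma(H)=\Bigl\{\,\sum_{i=1}^n a_i\mu_i \Bigm| a_i\in\Z,\ a_i\geq 0\Bigr\}.
\]
Our main result is as follows.

\begin{thm}\label{th:main}
Let $M=\rp$, let $n\geq 3$, and let $H$ be a subgroup of $S_n$. The sequence~\eqref{eq:mbs} splits if and only if $p$ has a cross-section, and this happens precisely in the following cases:
\begin{enumerate}[(a)]
\item all of $m_1,\ldots,m_k$ belong to $\Sigma(H)$;
\item $n=3$, $\lvert H\rvert=2$, one of the $m_l$ is congruent to $2$ modulo $4$, and the others are divisible by $4$;
\item $n=3$, $\lvert H\rvert=3$, one of the $m_l$ is congruent to $4$ modulo $6$, and the others are divisible by $6$.
\end{enumerate}
\end{thm}

Computing the $\mu_i$ for products of symmetric groups gives:

\begin{cor}\label{cor:mixed}
Let $M=\rp$ and $n\geq 3$.
\begin{enumerate}[(a)]
\item The homomorphism $B_{n,m}(\rp)\to B_n(\rp)$ has a section if and only if $2n(n-1)$ divides $m$.
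\item If $H=1$, then \eqref{eq:mbs} splits if and only if every $m_l$ is even.
\item If $H=S_{n_1}\times\cdots\times S_{n_r}$ and $n\geq 4$, then \eqref{eq:mbs} splits if and only if every $m_l$ is a linear combination, with non-negative integer coefficients, of the numbers $2n_j\gcd(n_1,\ldots,n_{j-1},n_j-1,n_{j+1},\ldots,n_r)$, $1\leq j\leq r$.\qed
\end{enumerate}
\end{cor}

Theorem~\ref{th:known}(a) is the case $m_1=\cdots=m_k=1$ of Corollary~\ref{cor:mixed}(b). It is not used in our proof.

The obstructions of~\cite{GG3,Ma} come from torsion and from soluble quotients of the kernel of~\eqref{eq:mbs}. For unordered points, such quotients carry limited information, because the derived series of the kernel stops at the commutator subgroup when $m\geq 5$~\cite{Ma}. We proceed differently. Each new string of a section is preserved by a subgroup of finite index of $B_H(M)$, and we describe the ways of adding a single string over such a subgroup. Let $\Pi=\pi_1(M\setminus\{x_1,\ldots,x_n\})$ be the kernel of $B_{n,1}(M)\to B_n(M)$, and let $B_{i,n+1}\in\Pi$ be a simple loop around $x_i$.

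\begin{thm}\label{th:rigid}
Let $M=\rp$ and $n\geq 4$, or $M=\St$ and $n\geq 5$. Let $G$ be a subgroup of finite index of $B_n(M)$, and let $s\colon G\to B_{n,1}(M)$ be a section of $p_\ast$ over $G$. Then among the conjugates in $\Pi$ of the subgroups $\ang{B_{1,n+1}},\ldots,\ang{B_{n,n+1}}$, exactly one is normalised by $s(G)$.
\end{thm}

Geometrically, the new string runs alongside one of the old ones. Both bounds on $n$ are sharp (see the end of Section~\ref{sec:proof}). For $G=P_n(\St)$, Theorem~\ref{th:rigid} is due to Chen~\cite{C}, whose proof uses lantern relations, which are not available in a general subgroup of finite index. The theorem may also be seen as a topological counterpart of the results of Earle and Kra on holomorphic sections~\cite{EK}. It yields the missing case of~\cite{CS1}.

\begin{cor}\label{cor:sphere}
The homomorphism $B_{5,m}(\St)\to B_5(\St)$ has a section if and only if $60$ divides $m$.
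\end{cor}

The paper has four further sections. In Section~\ref{sec:trees}, we attach to a lift of a power of a Dehn twist a point of the tree dual to the twisting curve. Section~\ref{sec:virtual} contains the proof of Theorem~\ref{th:rigid}. There we restrict the section to the braids in which only one point moves, and then forget that point. The resulting homomorphism induces self-maps of the trees, and a maximum principle shows that these maps are constant or isometric. In Section~\ref{sec:cross} we construct cross-sections. Theorem~\ref{th:main} is proved in Section~\ref{sec:proof}, by a transfer argument if $n\geq 4$, and with the help of finite subgroups if $n=3$.

Several ingredients come from earlier work. Restricting a virtual section to a pushing subgroup, and forgetting what is pushed, is the strategy of Mess and of Chen and Salter for closed surfaces of genus at least four~\cite{CS2}. Lifts of Dehn twists are studied through their centralisers in~\cite{C,CS2}, and the link between the Birman exact sequence and dual trees is developed in~\cite{KLS}. Adding points near the old ones is the cabling idea of~\cite{CS1}, and torsion is used as an obstruction in~\cite{GG2,Ma}.

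\section{Lifts of Dehn twists and their action on trees}\label{sec:trees}

From now on, $M$ is $\rp$ or $\St$. If $X\subset M$ is a finite set with at least three elements, let $\MM(X)$ be the group of isotopy classes of homeomorphisms of $M$ that fix $X$ pointwise, and that preserve orientation if $M=\St$. We give $S=M\setminus X$ a complete hyperbolic metric of finite area. For $x\in S$ and $\pi=\pi_1(S,x)$, there is the Birman exact sequence
\[
1\longrightarrow\pi\longrightarrow\MM(X\cup\{x\})\longrightarrow\MM(X)\longrightarrow 1.
\]
The preimages of $T\in\MM(X)$ will be called its \emph{lifts}. As usual, they are identified with the boundary maps of the lifts of $T$ to the universal covering $\Hy$, and $\pi$ is identified with the group of deck transformations. We refer to~\cite{FM} for background.

A \emph{cusp} is a parabolic fixed point of $\pi$. An element or a subgroup of $\pi$, possibly trivial, is \emph{peripheral} if it fixes a cusp. Peripheral subgroups are cyclic, and a subgroup all of whose elements are peripheral is itself peripheral. We shall use two standard facts.
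\begin{enumerate}[(I)]
\item A finitely generated, non-peripheral subgroup of infinite index of $\pi$ determines a finite non-empty set of closed geodesics of $S$, namely the projections of the boundary lines of the convex hull of its limit set. If a lift of $T$ normalises the subgroup, then $T$ permutes the homotopy classes of these geodesics.
\item An automorphism of a tree is either \emph{elliptic} (it fixes a point) or \emph{hyperbolic} (it translates along an axis). If $g$ is hyperbolic and $h$ commutes with $g$, then $h^rg^q$ fixes the axis of $g$ pointwise for some $r\geq 1$ and $q\in\Z$.
\end{enumerate}
Group elements will be called elliptic or hyperbolic only in the sense of~(II).

Let $c$ be a two-sided simple closed geodesic of $S$. It separates $S$ into two sides. Let $\TT_c$ be the tree whose edges, of length one, are the lifts of $c$ to $\Hy$, and whose vertices are the complementary regions. The \emph{type} of a vertex is the side that it covers. We write $\pi_v$ and $\pi_e$ for the stabilisers in $\pi$ of a vertex $v$ and an edge $e$. The group $\pi_e$ is infinite cyclic, and no non-trivial element of $\pi$ fixes two edges.

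Choose a Dehn twist $T_c$ about $c$. For each vertex $v$, there is a unique lift $\tau_v$ of $T_c$ that centralises $\pi_v$, and it fixes all the edges at $v$. As an element of $\MM(X\cup\{x\})$, it is the twist about a curve that is isotopic to $c$ in $S$, and has $x$ on the side given by the type of $v$. Order the two types, and write edges as $e=[v,w]$, with $v$ of the first type. Then $\tau_v$ and $\tau_w$ commute, their curves bound an annulus whose only marked point is $x$, and
\[
z_e=\tau_w\tau_v^{-1}
\]
generates $\pi_e$. If $h$ lifts a homeomorphism that is the identity near $c$, then
\begin{equation}\label{eq:conj}
h\tau_vh^{-1}=\tau_{hv}\quad\text{and}\quad hz_eh^{-1}=z_{he}.
\end{equation}

Let $N\geq 1$, and let $g$ be an elliptic lift of $T_c^N$. It preserves types, so it fixes a vertex $v$, and $g=\gamma\tau_v^N$ with $\gamma\in\pi_v$. Thus $g$ acts on the edges at $v$ as $\gamma$ does. If it fixes two of them, then $g=\tau_v^N$. Since $\tau_v^N\neq\tau_w^N$ for adjacent vertices, the fixed set of $g$ is a vertex, an edge, or the star of a vertex. We define the \emph{position} $\nu(g)\in\TT_c$ of $g$ as follows. If $g$ fixes no edge, then $\nu(g)$ is its unique fixed point. If $g$ fixes $e=[v,w]$, then $g=z_e^j\tau_v^N$ for some $j\in\Z$, and
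\begin{equation}\label{eq:pos}
\nu(g)\in e,\qquad \dist(v,\nu(g))=\min\bigl(1,\max(0,j/N)\bigr).
\end{equation}
For $g=\tau_u^N$, every edge at $u$ gives $\nu(g)=u$, so $\nu$ is well defined. It does not depend on the order of the types. For $h$ as in~\eqref{eq:conj}, we have $\nu(hgh^{-1})=h\nu(g)$. In particular, such an $h$ fixes $\nu(g)$ if it commutes with $g$.

\begin{lem}\label{lem:lifts}
Let $g$ and $g'$ be lifts of $T_c^N$.
\begin{enumerate}[(a)]
\item If $g$ commutes with a non-trivial element $\gamma$ of $\pi$, then $g$ and $\gamma$ are both elliptic on $\TT_c$.
\item Suppose that $g$ and $g'$ are elliptic, commute, and have distinct positions. Then $\nu(g)$ and $\nu(g')$ lie on a common edge $e$ fixed by $g$ and $g'$, and $g'g^{-1}=z_e^q$, where $\lvert q\rvert\geq N\dist(\nu(g),\nu(g'))$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By the above, the identity is the only lift of a power of $T_c$ that fixes a line pointwise. If $g$ or $\gamma$ were hyperbolic, (II) would therefore give $g^a\gamma^b=1$ with $(a,b)\neq(0,0)$. Projecting to $\MM(X)$ gives $a=0$, and then $b=0$ because $\pi$ is free.

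(b) Both elements fix both positions, and hence the segment between them. The non-trivial element $g'g^{-1}$ of $\pi$ fixes at most one edge, so this segment lies in an edge. The inequality follows from~\eqref{eq:pos}.
\end{proof}

Call $S$ \emph{large} if $M=\rp$ and $\lvert X\rvert\geq 3$, or if $M=\St$ and $\lvert X\rvert\geq 4$. In the first case, choose a one-sided simple closed curve of $M$ through all the points of $X$. In the second, choose a simple arc with endpoints in $X$ that contains all but one of the points of $X$. The points of $X$ cut this curve or arc into segments. Let $\CC$ be the set of geodesics isotopic to the boundaries of regular neighbourhoods of the segments. Each $c\in\CC$ thus bounds a twice-punctured disc $A_c$, and the following properties hold.
\begin{enumerate}[(C1)]
\item Every member of $\CC$ meets another one. If distinct members $c$ and $d$ meet, then they do so in two points, and $c$ cuts $A_d$ into two once-punctured discs.
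\item The system $\CC$ fills $S$: its complementary regions are discs or once-punctured discs. Hence its preimage in $\Hy$ is connected, and each non-peripheral element of $\pi$ is hyperbolic on $\TT_c$ for some $c\in\CC$.
\end{enumerate}

\begin{lem}\label{lem:inv}
Suppose that $S$ is large.
\begin{enumerate}[(a)]
\item Let $\gamma\in\pi$. If for each $c\in\CC$ some positive power of $T_c$ fixes the conjugacy class of $\gamma$, then $\gamma$ is peripheral.
\item Let $L$ be a subgroup of $\MM(X\cup\{x\})$ whose image in $\MM(X)$ has finite index. Then $L$ fixes at most one cusp, and every finitely generated subgroup of infinite index of $\pi$ that is normalised by $L$ is peripheral.
\end{enumerate}
\end{lem}

\begin{proof}
In~(a), a lift of the given power of $T_c$ commutes with $\gamma$, so we may apply Lemma~\ref{lem:lifts}(a) and~(C2). If $L$ fixes two cusps, then a subgroup of finite index of $L$ centralises both of their stabilisers in $\pi$. It therefore centralises a non-peripheral element, contrary to~(a). The last assertion follows from~(I) and~(a).
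\end{proof}

\section{Sections over subgroups of finite index}\label{sec:virtual}

In this section, $X$ has $n$ elements, where $n\geq 4$ if $M=\rp$ and $n\geq 5$ if $M=\St$. Let $y\in M\setminus X$ and $\Pi=\pi_1(M\setminus X,y)$. Let $\Gamma$ be a subgroup of finite index of $\MM(X)$, and let
\[
s\colon\Gamma\longrightarrow\MM(X\cup\{y\})
\]
be a section over $\Gamma$ of the homomorphism that forgets $y$. Choose $N\geq 1$ such that $\Gamma$ contains all the $N$th powers of $\MM(X)$.

Fix $x\in X$, and set $X'=X\setminus\{x\}$. The surface $S=M\setminus X'$ is large, and we apply the notation of Section~\ref{sec:trees} to it. Thus $\pi=\pi_1(S,x)$ is a normal subgroup of $\MM(X)$, and $K=K_x=\Gamma\cap\pi$ has finite index in $\pi$. Let
\[
\psi\colon\Gamma\longrightarrow\MM(X'\cup\{y\})
\]
be obtained by applying $s$ and then forgetting $x$. Sliding $y$ to $x$ in $S$ identifies the target with $\MM(X)$, and turns $\psi$ into a homomorphism $\phi=\phi_x\colon\Gamma\to\MM(X)$. For all $g\in\Gamma$, the elements $g$ and $\phi(g)$ are lifts of the same element of $\MM(X')$. In particular, $\phi(K)\subset\pi$.

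\begin{prop}\label{prop:dich}
Either $\phi(K)$ is peripheral, or there exists $h\in\pi$ such that $\phi(g)=hgh^{-1}$ for all $g\in\Gamma$.
\end{prop}

\begin{proof}
Assume that $\phi(K)$ is not peripheral. We divide the argument into four steps.

\medskip\noindent
(a) \emph{For $c\in\CC$ and every vertex $v$ of $\TT_c$, the lift $\phi(\tau_v^N)$ of $T_c^N$ is elliptic.}

Suppose that $g=\phi(\tau_v^N)$ is hyperbolic. If $w$ is adjacent to $v$, then $\phi(\tau_w^N)g^{-1}$ belongs to $\pi$ and commutes with $g$, so it is trivial by Lemma~\ref{lem:lifts}(a). By induction, $\phi(\tau_u^N)=g$ for every vertex $u$. Equation~\eqref{eq:conj} now shows that $\phi(K)$ centralises $g$. Hence $\phi(K)=1$, contrary to our assumption.

We may therefore define a map $\Phi$ from the vertices of $\TT_c$ to $\TT_c$ by $\Phi(v)=\nu(\phi(\tau_v^N))$. We use the same letter for all $c\in\CC$. It satisfies
\begin{equation}\label{eq:equiv}
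\Phi(\gamma v)=\phi(\gamma)\Phi(v)\quad\text{for all $\gamma\in K$.}
\end{equation}
Say that $v$ is \emph{good} if $\Phi(v)$ is a vertex of the same type as $v$.

\medskip\noindent
(b) \emph{Every edge $[v,w]$ of $\TT_c$ has a good endpoint.}

The elements $\tau_v$ and $\tau_w$ of $\MM(X)$ are twists about disjoint geodesics $\alpha_v$ and $\alpha_w$ of $M\setminus X$ that bound an annulus punctured at $x$. Let $R_v$ and $R_w$ be the sides of $\alpha_v$ and $\alpha_w$ that contain this annulus. Their interiors are large, since one is homeomorphic to a sphere with four punctures and the other to $M$ with $n-1$ punctures.

We apply Section~\ref{sec:trees} to the surface $M\setminus X$ with basepoint $y$. The commuting elements $g_v=s(\tau_v^N)$ and $g_w=s(\tau_w^N)$ are lifts of $T_{\alpha_v}^N$ and $T_{\alpha_w}^N$. For a vertex $u$ of $\TT_{\alpha_v}$, let $\widehat\tau_u$ be the lift of $T_{\alpha_v}$ that centralises $\Pi_u$. For each curve $d$ of the system $\CC$ of the interior of $R_v$, set $h_d=s(T_d^N)$. This element commutes with $g_v$.

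First, $g_v$ is elliptic on $\TT_{\alpha_v}$. Otherwise, its axis contains a vertex $u$ covering $R_v$, and two edges $f_1$ and $f_2$ at $u$. By~(II), for each $d$, some $h_d^rg_v^q$ with $r\geq 1$ fixes the axis pointwise. This element acts on $\Pi_u\cong\pi_1(R_v)$ by an automorphism that represents $T_d^{rN}$, and by~\eqref{eq:conj} it centralises the non-cyclic group $\ang{z_{f_1},z_{f_2}}$. This contradicts Lemma~\ref{lem:inv}(a) for the interior of $R_v$. In the same way, $g_w$ is elliptic on $\TT_{\alpha_w}$.

Secondly, $\nu(g_v)$ is a vertex covering $R_v$, or $\nu(g_w)$ is a vertex covering $R_w$. Suppose that the latter fails. Since $g_v$ fixes $\nu(g_w)$, it fixes a vertex $a$ of $\TT_{\alpha_w}$ that covers the side opposite to $R_w$. This side lies in $R_v$, so the region $a$ is contained in a unique region $u$ of $\TT_{\alpha_v}$, and $u$ covers $R_v$. Both $g_v$ and $\widehat\tau_u$ fix $a$, so $g_v=\gamma\widehat\tau_u^N$ with $\gamma\in\Pi_a\subset\Pi_u$. The closure of $a$ contains no lift of $\alpha_v$, so either $\gamma=1$ or $\gamma$ fixes no edge of $\TT_{\alpha_v}$. In both cases $\nu(g_v)=u$.

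By symmetry, we may now suppose that $\nu(g_v)$ is a vertex $u$ covering $R_v$. Write $g_v=\gamma\widehat\tau_u^N$ with $\gamma\in\Pi_u$. Each $h_d$ fixes $u$, so it commutes with $\widehat\tau_u$, and hence with $\gamma$. By Lemma~\ref{lem:inv}(a), $\gamma$ is a power of a loop around a puncture of $R_v$ or around its boundary.

Forgetting $x$ induces a simplicial map $\TT_{\alpha_v}\to\TT_c$, $u'\mapsto\overline{u'}$, and sends $\widehat\tau_{u'}$ to $\tau_{\overline{u'}}$. The vertex $\overline u$ has the type of $v$, and $\phi(\tau_v^N)=\overline\gamma\tau_{\overline u}^N$, where $\overline\gamma\in\pi_{\overline u}$ is the image of $\gamma$. If $\gamma$ goes around a puncture, then $\overline\gamma$ is trivial or fixes no edge, so $\Phi(v)=\overline u$. If $\gamma$ goes around the boundary, then $g_v$ fixes an edge at $u$. The exponent $j$ of~\eqref{eq:pos} is then the same for $g_v$ and for $\phi(\tau_v^N)$, and again $\Phi(v)=\overline u$. Hence $v$ is good.

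\medskip\noindent
(c) \emph{The map $\Phi$ is simplicial and preserves types, and $\phi(z_e^N)=z_{\Phi(e)}^N$ for every edge $e$.}

For $e=[v,w]$, let $\ell(e)=\dist(\Phi(v),\Phi(w))$. By Lemma~\ref{lem:lifts}(b), the points $\Phi(v)$ and $\Phi(w)$ lie on a common edge, so $\ell(e)\in\{0,1/N,\ldots,1\}$. Let $\lambda$ be the largest value of $\ell$ on the edges of all the trees $\TT_c$, $c\in\CC$. If $\lambda=0$, then $\Phi$ is constant on each tree, and $\phi(K)$ is peripheral by~\eqref{eq:equiv} and~(C2). So $\lambda>0$.

Let $f$ be an edge of $\TT_d$, $d\in\CC$, with $\ell(f)=\lambda$. By Lemma~\ref{lem:lifts}(b), $\phi(z_f^N)=z_{f'}^q$, where $f'$ is the edge containing the images of the endpoints of $f$, and $\lvert q\rvert\geq N\lambda$. Let $c\in\CC$ be another curve that meets $d$. The lifts of $c$ that cross the geodesic $f$ form a line $L_f$ of $\TT_c$. It is the axis of $z_f$, whose translation length is $2$ by~(C1). Number its vertices consecutively, so that $z_fv_j=v_{j+2}$. By~\eqref{eq:equiv}, $\Phi(v_{j+2N})=z_{f'}^q\Phi(v_j)$, and so for all $j\in\Z$,
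\[
2N\lambda\leq 2\lvert q\rvert\leq\dist\bigl(\Phi(v_j),\Phi(v_{j+2N})\bigr)\leq\sum_{t=j}^{j+2N-1}\dist\bigl(\Phi(v_t),\Phi(v_{t+1})\bigr)\leq 2N\lambda.
\]
Equality holds throughout. Thus $\lvert q\rvert=N\lambda$, and the points $\Phi(v_j)$ lie on $L_{f'}$, where they follow each other at intervals of $\lambda$ in the direction of translation of $z_{f'}^q$. In particular, $\ell(e)=\lambda$ for every edge $e$ that crosses $f$. By~(C2), $\ell$ is equal to $\lambda$ on all the edges of all the trees.

Consecutive points $\Phi(v_j)$ lie on a common edge, so every vertex of $L_{f'}$ is one of them, and $\lambda=1/b$ for some integer $b\geq 1$. Renumber so that $\Phi(v_0)$ is a vertex. If $b\geq 3$, then neither $v_1$ nor $v_2$ is good, which contradicts step~(b). If $b=2$, then $v_1$ is not good, so $v_0$ and $v_2$ are. This is impossible, since they have the same type and their images are adjacent.

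Hence $\lambda=1$. So $\Phi$ takes edges to edges, and it preserves types by step~(b). Equation~\eqref{eq:pos}, applied to the two endpoints of $f$, now shows that $q>0$, and thus $q=N$. This holds for every edge $f$. We have also shown that $\Phi$ maps $L_f$ isometrically onto $L_{\Phi(f)}$, respecting the directions given by $z_f$ and $z_{\Phi(f)}$.

\medskip\noindent
(d) \emph{The map $\Phi$ is the action of an element of $\pi$.}

Let $e$ and $f$ be crossing lifts of $c$ and $d$, where $c,d\in\CC$. The group $\pi$ acts freely on such pairs, with one orbit for each of the two points of $c\cap d$. The orbits are distinguished by whether the directed line $L_f$ enters or leaves a region covering $A_c$ along $e$. By step~(c), there is therefore a unique $h(e,f)\in\pi$ that sends $(e,f)$ to $(\Phi(e),\Phi(f))$.

This element agrees with $\Phi$ on the whole of $L_f$, so it does not change if $e$ is replaced by another lift of $c$ that crosses $f$. The same is true with the r\^oles of $e$ and $f$ exchanged. Hence $h(e,f)$ is constant on each connected component of the preimage of $c\cup d$ in $\Hy$. Let $v$ be the endpoint of $f$ that covers $A_d$. By~(C1), $A_d$ deformation retracts onto $d\cup(c\cap A_d)$, so all the edges of $\TT_d$ at $v$ lie in the same component as $f$. Thus $h(e,f)$ agrees with $\Phi$ on all these edges.

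An element of $\pi$ is determined by its effect on two edges. It follows that $h(e,f)$ depends only on $f$, and not on $e$ or $c$. By symmetry, it depends only on $e$. By~(C2), it is a single element $h$, and $\Phi=h$ on every tree.

Equation~\eqref{eq:equiv} now gives $\phi(\gamma)=h\gamma h^{-1}$ for all $\gamma\in K$. If $g\in\Gamma$, then $\phi(g)^{-1}hgh^{-1}$ belongs to $\pi$ and centralises the subgroup $hKh^{-1}$ of finite index, so it is trivial.
\end{proof}

We next examine the first alternative.

\begin{prop}\label{prop:periph}
If $\phi(K)$ is peripheral, then a subgroup of finite index of $s(\Gamma)$ fixes a cusp of $\Pi$.
\end{prop}

\begin{proof}
Let $\Omega=\pi_1(S\setminus\{y\},x)$ be the kernel of $\MM(X\cup\{y\})\to\MM(X'\cup\{y\})$. We first find a simple closed curve $\beta$ of $S\setminus\{y\}$ that has finite orbit under $\psi(\Gamma)$, and that bounds a disc whose punctures are $y$ and one point $x_i$ of $X'$.

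If $\psi(K)\neq 1$, then $\psi(K)$ is generated by a power of the twist about such a curve, because it is a peripheral subgroup of $\pi_1(S,y)$. Since $\psi(\Gamma)$ normalises $\psi(K)$, it fixes this curve.

If $\psi(K)=1$, then $s(K)$ is a finitely generated, non-Abelian subgroup of $\Omega$, normalised by $s(\Gamma)$. It has infinite index, since it meets the infinite kernel of $\Omega\to\pi$ trivially. By~(I), the infinite group $\psi(\Gamma)$ permutes a finite non-empty set of closed geodesics of $S\setminus\{y\}$. A filling set has finite stabiliser, so these geodesics fill a proper subsurface, whose isotopy class is invariant. Let $\beta$ be a boundary component of this subsurface. It is a two-sided, non-peripheral simple closed curve with finite orbit. By Lemma~\ref{lem:inv}(a), it becomes peripheral in $S$, so it bounds a disc containing at most one point of $X'$. Hence $\beta$ has the required form.

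Replacing $\Gamma$ by a subgroup of finite index, and $K$ accordingly, we may suppose that $\psi(\Gamma)$ fixes $\beta$. Then $\Gamma$ acts through $s$ on the tree $\TT_\beta$ associated with $\Omega$, and preserves types. Call a vertex \emph{inner} if it covers the above disc, and \emph{outer} otherwise. If $u$ is inner, then forgetting $y$ maps $\Omega_u$ onto the stabiliser in $\pi$ of a cusp $\kappa(u)$. The map $\kappa$ is $\Gamma$-equivariant. If $o$ is outer, then forgetting $y$ maps $\Omega_o$ isomorphically onto $\pi$, and it maps the stabiliser of the edge from $o$ to $u$ onto that of $\kappa(u)$. So $\kappa$ is injective on the neighbours of $o$. Note also that the stabiliser in $K$ of an edge fixes a cusp, and is therefore cyclic.

We claim that $K$ fixes a vertex of $\TT_\beta$. Suppose not. Since $K$ is finitely generated, it has a unique minimal invariant subtree $\TT_0$, which has no leaves and finitely many $K$-orbits of edges (see~\cite{Ba}). The vertex stabilisers in $K$ are finitely generated, because $K$ and the edge stabilisers are. They have infinite index, because $K$ has no fixed point. As $K$ is normal in $\Gamma$, the subtree $\TT_0$ is $\Gamma$-invariant.

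Take an outer vertex $o$ of $\TT_0$, and edges $e_1$ and $e_2$ of $\TT_0$ that join it to distinct vertices $u_1$ and $u_2$. The group $\Gamma$ permutes the finitely many $K$-orbits of edges of $\TT_0$, so $K\Gamma_{e_j}$ has finite index in $\Gamma$ for $j=1,2$. Thus Lemma~\ref{lem:inv}(b) applies to the stabiliser $\Gamma_{e_j}$. It shows that $K_o$ is peripheral, and that $\kappa(u_j)$ is the only cusp fixed by $\Gamma_{e_j}$.

If $K_o\neq 1$, then its cusp is fixed by both $\Gamma_{e_1}$ and $\Gamma_{e_2}$, and so $\kappa(u_1)=\kappa(u_2)$, which is false. If $K_o=1$, then $o$ has finite valency in $\TT_0$. A subgroup of finite index of $\Gamma_{e_1}$ then fixes both $\kappa(u_1)$ and $\kappa(u_2)$, contrary to Lemma~\ref{lem:inv}(b). The claim follows.

Since $K$ fixes no cusp, it fixes no inner vertex. Its fixed set is therefore a single outer vertex $o$, which is fixed by $\Gamma$. So $s(\Gamma)$ normalises the group generated by the lift $\tau_o$ of $T_\beta$. This lift is the twist about a curve of $M\setminus(X\cup\{y\})$ that encloses just $x_i$ and $y$. It thus generates the stabiliser in $\Pi$ of a cusp, and $s(\Gamma)$ fixes that cusp.
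\end{proof}

To return to braid groups, recall that for $n\geq 3$ the full twist is the only element of order two of $B_n(M)$. The quotient by this central element is the mapping class group of $M$ with $n$ marked points, orientation-preserving in the case of $\St$. For $\rp$, see~\cite{Sc} and~\cite[Proposition~23]{GG1}, and for $\St$, see~\cite[Section~2]{CS1}. A section that is defined on the full twist must therefore send it to the full twist. Hence every section over a subgroup of $B_n(M)$ descends to the mapping class groups.

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
The restriction of $s$ to $G\cap P_n(M)$ descends to a section over a subgroup $\Gamma$ of finite index of $\MM(X)$, where $X=\{x_1,\ldots,x_n\}$. The subgroups in the statement are the stabilisers in $\Pi$ of the cusps.

Let $\theta$ be the homomorphism on $\Gamma$ obtained by applying the section and then forgetting both $x_1$ and $x_2$. If $\phi_{x_1}$ is a conjugation, then the kernel of $\theta$ is $K_{x_2}$. If $\phi_{x_2}$ is a conjugation, then it is $K_{x_1}$. These two groups differ: the $N$th power of the twist about a curve enclosing just $x_1$ and $x_3$ lies in $K_{x_1}$, but not in $K_{x_2}$. By Proposition~\ref{prop:dich}, $\phi_x(K_x)$ is therefore peripheral for $x=x_1$ or $x=x_2$.

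Proposition~\ref{prop:periph} provides a subgroup $G_0$ of finite index of $G$, which we may take to be normal, such that $s(G_0)$ fixes a cusp of $\Pi$. By Lemma~\ref{lem:inv}(b), it fixes no other. So this cusp is fixed by $s(G)$, and it is the only one with that property.
\end{proof}

\section{Some cross-sections of the fibration $p$}\label{sec:cross}

Here $M=\rp$, with its round metric. Let $H_i$ be the stabiliser of $i$ in $H$, and let $\delta_i$ be the greatest common divisor of the lengths of the orbits of $H_i$ on $\{1,\ldots,n\}\setminus\{i\}$. Since $\lvert H\cdot(i,j)\rvert=[H:H_i]\,\lvert H_i\cdot j\rvert$, we have
\begin{equation}\label{eq:mu}
\mu_i=2\delta_i\,[H:H_i].
\end{equation}

\begin{prop}\label{prop:cross}
In each of the cases (a), (b) and (c) of Theorem~\ref{th:main}, the fibration $p$ has a cross-section.
\end{prop}

\begin{proof}
(a) Fix $i$. By B\'ezout's identity, there are integers $a_{il}$, $l\neq i$, constant on the orbits of $H_i$, whose sum is $\delta_i$. Extend them by $H$-invariance to integers $a_{jl}$, where $j\in H\cdot i$ and $l\neq j$.

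Given a configuration $(x_1,\ldots,x_n)$ and $j\in H\cdot i$, orient the tangent plane at $x_j$. For a unit vector $v$ of this plane, let $\theta_l(v)\in\R/\pi\Z$ be the angle from the projective line $x_jx_l$ to $v$. The equation
\[
\sum_{l\neq j}a_{jl}\,\theta_l(v)=0\quad\text{in $\R/\pi\Z$}
\]
does not depend on the orientation. Turning $v$ through an angle $t$ adds $\delta_it$ to the left-hand side, so there are exactly $2\delta_i$ solutions, and they vary continuously with the configuration.

Let $\rho$ be a third of the least distance between two points of the configuration, and let $0<\varepsilon<1$. For each $j\in H\cdot i$ and each solution $v$, place a point at distance $\varepsilon\rho$ from $x_j$ in the direction $v$. By~\eqref{eq:mu}, this gives a set of $\mu_i$ new points, and the set depends only on the class of the configuration in $D_H(\rp)$. Sets constructed with different values of $\varepsilon$ are disjoint. Their unions provide any number of disjoint blocks with sizes in $\Sigma(H)$.

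\smallskip
In cases (b) and (c), all the $\mu_i$ are equal to $4$ and to $6$ respectively. So it is enough to add two points in case~(b), and four points in case~(c). The remaining points are then added as above, with these extra points included in the definition of $\rho$.

\smallskip
(b) We may suppose that $H$ exchanges $1$ and $2$. Write $x_3=[e]$ and $x_j=[u_j+t_je]$ for $j=1,2$, where $e\in\R^3$ and $u_j\in e^\perp$ are unit vectors. There are exactly two lines of $e^\perp$ such that reflection in them sends $\R u_1$ to $\R u_2$, and they are perpendicular. For a unit vector $u$ on either of them, put
\[
y(u)=\bigl[u+\tfrac12\bigl(t_1\ang{u,u_1}+t_2\ang{u,u_2}\bigr)e\bigr].
\]
This point does not depend on the signs chosen for $e$, $u_1$, $u_2$ and $u$, and it is symmetric in $x_1$ and $x_2$. We obtain two distinct points, different from $x_3$, that vary continuously. If $y(u)$ is $x_1$ or $x_2$, then $\R u=\R u_1=\R u_2$, and we may take $u=u_1=u_2$. Then $(t_1+t_2)/2$ is equal to $t_1$ or $t_2$, which is impossible since $x_1\neq x_2$.

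\smallskip
(c) Indices are taken modulo $3$. Up to a simultaneous change of sign, there are four triples $(u_1,u_2,u_3)$ of unit vectors that represent $(x_1,x_2,x_3)$. For each triple, let $a_j$ be the spherical distance between $u_{j-1}$ and $u_{j+1}$. Let $I\in\St$ be the incentre of the spherical triangle $u_1u_2u_3$, which is a positive multiple of $\sum_j(\sin a_j)u_j$. Put
\[
y=\Bigl[I+(2\pi-a_1-a_2-a_3)\sum_{j=1}^3\max\bigl(0,\,a_j-\max(a_{j-1},a_{j+1})\bigr)\,u_{j+1}\Bigr].
\]
If the $x_j$ are not collinear, the four resulting points lie in the interiors of the four triangles into which the lines $x_jx_{j+1}$ divide $\rp$.

When a collinear configuration is approached, one triangle tends to a hemisphere. Its perimeter tends to $2\pi$, and both $[I]$ and $y$ tend to the pole of the line. The other three triangles become flat, and each $x_j$ is the middle vertex of one of them. For that triangle, $I$ tends to $u_j$, and in the limit $a_j=a_{j-1}+a_{j+1}<\pi$. So $y$ tends to a point of the open segment from $x_j$ to $x_{j+1}$ that does not contain $x_{j-1}$. Thus the four points extend continuously to collinear configurations, and they remain distinct from each other and from the $x_j$. The construction is invariant under cyclic permutations of the indices.
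\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

We first show that doubling a string over a subgroup imposes a condition on the index of the subgroup.

\begin{prop}\label{prop:index}
Let $n\geq 3$, and let $G$ be a subgroup of finite index of $B_H(M)$. Suppose that there is a section $G\to B_{H,1}(M)$ whose image normalises a conjugate in $\Pi$ of $\ang{B_{i,n+1}}$.
\begin{enumerate}[(a)]
\item If $M=\rp$, then $\mu_i$ divides $[B_H(M):G]$.
\item If $M=\St$ and $H=S_n$, then $n(n-1)(n-2)$ divides $[B_H(M):G]$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Z=\ang z$ be the normalised subgroup. The permutations of the elements of $G$ fix $i$, so $G\subset B_{H_i}(M)$. Let $q$ be the index of this inclusion, so that $[B_H(M):G]=q\,[H:H_i]$.

The group $B_{H_i,1}(M)$ preserves the $\Pi$-conjugacy class of $Z$, and $Z$ is its own normaliser in $\Pi$. So the normaliser $\mathcal N$ of $Z$ in $B_{H_i,1}(M)$ is an extension
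\[
1\longrightarrow Z\longrightarrow\mathcal N\longrightarrow B_{H_i}(M)\longrightarrow 1,
\]
in which the action on $Z$ may be non-trivial. This extension splits over $G$. By transfer, its class in $H^2(B_{H_i}(M);Z)$ is annihilated by $q$. The inflation-restriction sequence then provides a crossed homomorphism $\chi\colon\mathcal N\to Z\cong\Z$ with $\chi(z)=q$.

Let $E$ be the circle bundle over $D_{H_i}(M)$ of unit tangent vectors at the $i$th point. Placing a new point close to $x_i$, in the direction of the vector, induces a homomorphism $\pi_1(E)\to B_{H_i,1}(M)$. With a suitable path between basepoints, it sends the class of the fibre to $z$, so its image lies in $\mathcal N$.

Put $W=M\setminus\{x_i\}$ and $\Lambda=\pi_1(F_{n-1}(W)/H_i)$. The part of $E$ where the $i$th point is held at $x_i$ is the product of $F_{n-1}(W)/H_i$ with a circle. The image in $\mathcal N$ of its fundamental group $\Lambda\times\Z$ centralises $z$, so $\chi$ induces a homomorphism on $\Lambda\times\Z$. Let $\Theta\in\Lambda$ be the pure braid obtained by rotating $W$ through $2\pi$ about the axis of $x_i$. Rotating the tangent vector at the same time gives the element $(\Theta,\pm1)$. In $\pi_1(E)$ it has order at most two, since it is the orbit of a loop of $\SO(3)$. Hence
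\[
q=\pm\chi(\Theta).
\]

In case~(b), $\Lambda$ is the Artin braid group on $n-1$ strings, and $\Theta$ is its full twist. Every homomorphism $\Lambda\to\Z$ is a multiple of the exponent sum, so $(n-1)(n-2)$ divides $q$.

In case~(a), $W$ is an open M\"obius band. The winding numbers $w_j$, $j\neq i$, of the strings around its core define a surjection $P_{n-1}(W)\to\pi_1(W^{n-1})=\Z^{n-1}$. Its kernel is normally generated by the meridians of the diagonals. Each meridian is conjugate to its inverse, as one sees by carrying two nearby points along a one-sided loop. So on $P_{n-1}(W)$ we have $\chi=\sum_{j\neq i}a_jw_j$ for some integers $a_j$. Conjugation in $\Lambda$ permutes the $w_j$, so the $a_j$ are constant on the orbits of $H_i$. Finally, $\Theta$ takes every point twice around the core. Hence $q=\pm2\sum_{j\neq i}a_j$ is divisible by $2\delta_i$, and we conclude by~\eqref{eq:mu}.
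\end{proof}

For $n=3$ we shall need Nielsen realisation. Every finite subgroup of the mapping class group of a punctured surface of negative Euler characteristic, orientable or not, is realised by a group of isometries of some complete hyperbolic metric of finite area~\cite{K}. Two realisations of the same subgroup are conjugate by a homeomorphism isotopic to the identity. Indeed, the Teichm\"uller map between the two structures, taken on the orientable double covering, is unique and therefore equivariant.

\begin{proof}[Proof of Theorem~\ref{th:main}]
A cross-section of $p$ induces a section of $p_\ast$. In view of Proposition~\ref{prop:cross}, it remains to show that if $p_\ast$ has a section $s$, then one of (a), (b) and (c) holds. Let $X=\{x_1,\ldots,x_n\}$, and let $Y=Y_1\sqcup\cdots\sqcup Y_k$ be the set of new basepoints, where $\lvert Y_l\rvert=m_l$. The group $B_H(\rp)$ acts on each $Y_l$ through $s$.

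Suppose first that $n\geq 4$. Let $y\in Y$, and let $G$ be its stabiliser. Forgetting all the new strings except that of $y$ gives a section $G\to B_{H,1}(\rp)$. By Theorem~\ref{th:rigid} and Proposition~\ref{prop:index}(a), the length $[B_H(\rp):G]$ of the orbit of $y$ is a multiple of some $\mu_i$. Summing over the orbits contained in $Y_l$, we obtain $m_l\in\Sigma(H)$.

Now let $n=3$. We use the finite subgroups of $B_3(\rp)$ (see~\cite{GG5} for a full account of these), in their geometric form. Take $X$ to be the set of coordinate points of $\rp$, and let $O\subset\SO(3)$ be the rotation group of the cube $[-1,1]^3$. Let $O_H$ be the subgroup of elements whose permutation of $X$ lies in $H$. It embeds in the mapping class group of $(\rp,X)$.

As in Section~\ref{sec:virtual}, $s$ descends to a section $\overline s$ between mapping class groups. Realise $\overline s(O_H)$ by a group $\widehat O_H$ of isometries of $\rp\setminus(X\cup Y)$. This group extends to $\rp$, preserves each $Y_l$, and permutes $X$ as $O_H$ does. By uniformisation, it is conjugate to a subgroup of $\SO(3)$. Isomorphic finite subgroups of $\SO(3)$ are conjugate, so $\widehat O_H$ is topologically conjugate to $O_H$. We examine the four possibilities.

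\begin{enumerate}[(i)]
\item If $H=1$, then $O_H\cong\Z_2\times\Z_2$. It has three fixed points in $\rp$, and its other orbits have even length. The fixed points of $\widehat O_H$ are those of $X$, so every $m_l$ is even, and (a) holds.

\item If $\lvert H\rvert=2$, then $O_H$ is dihedral of order $8$. It has one fixed point and two orbits of length $2$, and its other orbits have length $4$ or $8$. The set $X$ takes up the fixed point and one orbit of length $2$. So (a) or (b) holds.

\item If $\lvert H\rvert=3$, then $O_H\cong A_4$. It has one orbit of length $3$, which is taken up by $X$, and one of length $4$. The others have length $6$ or $12$. So (a) or (c) holds.

\item If $H=S_3$, then $O_H=O$. It has one orbit of each of the lengths $3$, $4$ and $6$, and the others have length $12$ or $24$. Since all the $\mu_i$ are equal to $12$, we must show that $Y$ avoids the orbits of lengths $4$ and $6$.
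\end{enumerate}

To complete~(iv), let $D\subset O$ be the stabiliser of $P=[1:1:1]$. It acts on $\rp$ by permuting the coordinates. Slide $x_3=[0:0:1]$ to $[1:1:-2]$ through the points $[1:1:t]$ with $t\leq-2$, and move $x_1$ and $x_2$ equivariantly. The three resulting points are fixed by the half-turn about $P$, which commutes with $D$. So in the mapping class group of $(\rp,X)$, the group $D$ is contained in a dihedral group $D'=D\times\ang\zeta$ of order $12$, where $\zeta$ fixes each point of $X$.

Realise $\overline s(D')$. By uniqueness of realisations, we may suppose that its subgroup realising $\overline s(D)$ is the one contained in $\widehat O_H$. Choose coordinates in which $\widehat O_H$ is $O$ and this subgroup is $D$. Then $X$ is again the set of coordinate points. We obtain an involution $\widehat\zeta$ that fixes $X$ pointwise and preserves $Y$, and for which $D\times\ang{\widehat\zeta}$ is topologically conjugate to a dihedral group of rotations of order $12$.

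In such a group of rotations, the central involution acts as a reflection on the fixed line of every other involution, and it fixes the unique fixed point of the elements of order $3$. Apply this to the fixed line
\[
\{[1:1:t]\mid t\in\R\cup\{\infty\}\}
\]
of the element of $D$ that exchanges the first two coordinates. We see that $\widehat\zeta$ reflects this line, with fixed points $P$ and $x_3$. So the arcs $t>1$ and $t<1$ contain the same number of points of $Y$. On the other hand, the half-turn about $x_3$ belongs to $O$, and it exchanges the arcs $t>1$ and $t<-1$. Therefore $Y$ has no point with $-1\leq t<1$. In particular, it contains neither $[1:1:-1]$ nor $[1:1:0]$, whose orbits are those of lengths $4$ and $6$. Thus $12$ divides every $m_l$, and (a) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sphere}]
Given a section, Theorem~\ref{th:rigid} and Proposition~\ref{prop:index}(b) show as above that the length of each orbit of new points is divisible by $5\cdot4\cdot3$. Conversely, a section exists whenever $60$ divides $m$, by~\cite[Theorem~A]{CS1}.
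\end{proof}

Finally, since Proposition~\ref{prop:index} holds for all $n\geq 3$, the bounds in Theorem~\ref{th:rigid} cannot be lowered. If that theorem held for $M=\rp$ and $n=3$, it would exclude the sections of Theorem~\ref{th:main}(b) and~(c). If it held for $M=\St$ and $n=4$, it would exclude the section of $B_{4,70}(\St)\to B_4(\St)$ given by~\cite[Theorem~B]{CS1}.

\end{document}
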